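# Quantum corrections to the Rayleigh-Taylor instability in a binary superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interfacial instabilities are usually described by treating the boundary between two fluids as infinitely thin. The Rayleigh-Taylor instability (RTI) and the associated "ripplon" waves were recently observed in a two-component Bose-Einstein condensate, where the interface is micrometers wide and the components can flow through each other. Here we derive a dispersion relation that includes both effects for a weakly segregated condensate, and prove upper and lower bounds on its error. It has the classical form, multiplied by a form factor of the static density profile. Without a force, it gives the ripplon frequency in closed form to within 0.8% at every wave vector. With a destabilizing force, we prove that the RTI grows at least as fast as the classical formula predicts, and we obtain the leading corrections to its threshold and growth rate. Lastly, we show that the tension measured by ripplon spectroscopy in a gradient differs from the interfacial free energy, and give the exact relation between them.

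---

Fluids that are pushed into each other develop growing ripples at their interface, a process known as the Rayleigh-Taylor instability (RTI) [1]. In everyday liquids the interface is a few molecules thick, and its internal structure is irrelevant. In an immiscible two-component Bose-Einstein condensate (BEC), the thickness is set by the spin healing length $\xi_s$, and within this layer two superfluids coexist with independent velocities. Geng *et al.* observed the RTI and stable interface waves (ripplons) in a $^{23}$Na BEC with $\xi_s\approx2\ \mu$m [2]. That experiment and its successor [3] reach wave vectors with $k\xi_s\approx0.5$ to $1$. How does the instability change when the interface is no longer thin?

Both experiments are interpreted using Bogoliubov numerics and the classical dispersion relation

$$
\omega^2=\frac{1}{2m}\left(\mathcal F k+\frac{\sigma}{\bar\rho}k^3\right),\tag{1}
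$$

with atomic mass $m$, differential force $\mathcal F$, density $\bar\rho$ and interfacial tension $\sigma$. For BECs, Eq. (1) follows from thin-interface and variational models [4,5], and its force-free limit follows from the Bogoliubov equations at long wavelength [6,7]. Finite-wavelength corrections at $\mathcal F=0$ were estimated with trial functions for complete segregation [8], and to first order in $k$ within a double-parabola approximation [9]. To our knowledge, none of these treatments bounds its error or describes a weakly segregated interface at $k\xi_s\gtrsim1$. Reference [2] also found that the tension fitted to Eq. (1) depends on the fitting window, and that it departs from the interfacial free energy as $\mathcal F$ grows.

Here we replace Eq. (1) by a relation with proven error bounds. We use mean-field theory in the weak-segregation limit $\delta\equiv g_{\uparrow\downarrow}/g-1\to0$, where $g$ and $g_{\uparrow\downarrow}$ are the intra- and inter-species interaction strengths. The limit is taken at fixed $k\xi_s$, and $\delta\approx0.1$ in Ref. [2]. The work is analytical, and the derivations are in the Supplementary Information (SI).

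In this limit the total density is uniform [10,11]. A flat interface is then described by the fraction $n(y)=\sin^2[\theta(y)/2]$ of $\downarrow$ atoms, which rises from 0 to 1 in the potential difference $V=V_\uparrow-V_\downarrow$. We measure lengths in $\xi_s$, energies in $E_s=\hbar^2/(2m\xi_s^2)=\delta g\bar\rho$, and tensions in the force-free value $\bar\rho E_s\xi_s$ [12]. With that tension, Eq. (1) reads $\omega^2=k(f+k^2)$, where $f=\mathcal F\xi_s/E_s$. Our dispersion relation is

$$
\omega^2\simeq\Omega^2\equiv k\,(f+\sigma k^2)\,Z(k),\qquad 
Z(k)=\left\langle e^{-k|y_1-y_2|}+k|y_1-y_2|\right\rangle .\tag{2}
$$

The average is over two independent positions drawn from the probability density $n'(y)$. The force is $f=\int V'n'\,dy$, and $\sigma=\frac12\int\theta'^2dy$ is the usual gradient expression for the tension [13], evaluated on the profile *in the presence of the force*. The form factor satisfies $Z\ge1$: relative motion of the two superfluids inside the interface lowers its inertia.

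We begin with the unstable configuration, $f<0$, where modes grow at the rate $\Gamma=\sqrt{-\omega^2}$. For any stationary monotonic interface in a decreasing potential $V$, and any $k^2<|f|/\sigma$, we prove

$$
\Gamma^2\ \ge\ k\,(|f|-\sigma k^2)\ \ge\ k\,(|f|-k^2).\tag{3}
$$

The classical formula is therefore a lower bound on the superfluid growth rate. Classical fluids behave in the opposite way, since a diffuse density profile slows their RTI [14]. The first inequality also holds in the full compressible Gross-Pitaevskii (GP) theory, for arbitrary interaction strengths, whenever both density profiles are monotonic (see SI).

The growth rate is also bounded on both sides in terms of Eq. (2):

$$
(|f|-\sigma k^2)(kZ-\Delta_K)\ \le\ \Gamma^2\ \le\ (|f|-\sigma k^2+\Delta_P)\,kZ .\tag{4}
$$

The error terms $\Delta_{K,P}$ are defined in Eq. (S10) from the static interface, and the upper bound requires a gap condition that holds for weak forces. In a weak gradient that is uniform across the interface, the errors are of higher order than the corrections in Eq. (2). The threshold wave vector and the largest growth rate are then

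$$
k_{\rm c}=\sqrt{|f|}\left[1+\frac{\pi^2}{24}|f|+O(f^2)\right],\qquad
\Gamma_{\max}=\Gamma_{\rm cl}\left[1+\frac{5\pi^2}{144}|f|+O(|f|^{3/2})\right],\tag{5}
$$

where $\Gamma_{\rm cl}^2=2(|f|/3)^{3/2}$ is the classical maximum. For a gradient shaped like the interface itself, the SI gives $k_{\rm c}$ exactly.

The nominal parameters of Ref. [2] give $E_s/h\approx61$ Hz and $\xi_s\approx1.9\ \mu$m, so $\mathcal F/h=-7.7$ Hz/$\mu$m corresponds to $f\approx-0.24$. Equation (5) then raises $\Gamma_{\max}$ from $81\ {\rm s^{-1}}$ to $88\ {\rm s^{-1}}$. The measured rate was $88(3)\ {\rm s^{-1}}$, and the rate computed in Ref. [2] was $80(5)\ {\rm s^{-1}}$. This agreement is suggestive but is not a precision test. Our expansion is not controlled at such a large force, and both the neglected $O(\delta)$ terms and the experimental uncertainties are comparable to the shift.

For ripplons on a force-free interface, $n=(1+\tanh y)/2$, $\sigma=1$, and $Z$ has a closed form in terms of the trigamma function $\psi_1$:

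$$
\Omega^2=k^3Z_0(k),\qquad Z_0(k)=1+\frac{k^2}{2}\,\psi_1\!\left(1+\frac k2\right),\qquad 0.984\,\Omega^2\le\omega^2\le\Omega^2\quad\text{for all }k>0 .\tag{6}
$$

This single expression connects the $k^{3/2}$ capillary wave to a quadratically dispersing mode, $\Omega\simeq k^2+1/3$, analogous to the magnon bound to a magnetic domain wall [15]. At $k\xi_s=0.5$, 1 and 2, $\Omega$ exceeds the classical frequency by 7%, 21% and 51%, so a tension fitted to Eq. (1) must depend on the fitting window. The leading correction to $\omega$ is the factor $1+\pi^2k^2/24$. By comparison, the factor found in Ref. [9] becomes $1+\delta k/8$ at weak segregation, a shift of about 0.5% at $k=0.5$ and $\delta=0.1$.

For a uniform stabilizing force of any strength we prove

$$
k\,(f+k^2)\ \le\ \omega^2\ \le\ \Omega^2\quad\text{for all }k,\qquad \omega^2=\Omega^2\,[1+O(k^3)]\quad\text{as }k\to0 .\tag{7}
$$

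Long waves therefore obey $\omega^2=fk+\sigma_{\rm dyn}k^3+O(k^4)$, which has the form of Eq. (1). However, $\sigma_{\rm dyn}$ equals neither the static stiffness $\sigma$ nor the excess free energy $\sigma_{\rm eq}$ of the interface. The three tensions are related exactly by

$$
\sigma=\sigma_{\rm eq}+f\,\frac{d\sigma_{\rm eq}}{df},\qquad 
\sigma_{\rm dyn}=\sigma_{\rm eq}+3f\,\frac{d\sigma_{\rm eq}}{df},\tag{8}
$$

and $\sigma_{\rm eq}<\sigma<\sigma_{\rm dyn}<2\sigma_{\rm eq}$ for every $f>0$. To first order in $f$, they equal $1+\pi^2f/24$, $1+\pi^2f/12$ and $1+\pi^2f/6$, respectively.

Spectroscopy measures $\sigma_{\rm dyn}$, whereas the free-energy calculation in Ref. [2] corresponds to $\sigma_{\rm eq}$. Equation (8) thus gives a mechanism for the growing discrepancy reported there. As an estimate only, a tanh profile of optimal width gives $\sigma_{\rm dyn}/\sigma_{\rm eq}\approx1.2$, 1.3 and 1.4 at the three nominal forces of that measurement.

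Our bounds concern the linear stage of the dynamics. Apart from the compressible version of Eq. (3), they omit corrections of order $\delta$, unequal intra-species interactions, and the box walls. Applying them at finite $\delta$ requires $\delta|f|\ll k\ll\delta^{-1/2}$, with $\bar\rho$ taken at the interface.

These results suggest a direct experimental test. Thermal height fluctuations, as measured in Ref. [3], probe only the stiffness, which is $f+\sigma k^2$ up to $\Delta_P$. Ripplon frequencies also contain $Z(k)$. Measuring both on the same interface would therefore isolate the reduced inertia. The same factor should enter proposals to stabilize the superfluid RTI by modulating the force [2,5], because the competing parametric resonances lie at large $k$, where Eq. (1) is least accurate.

## Supplementary Information

### Governing equations

In the units of the main text, with densities in units of $\bar\rho$ and time in units of $\hbar/E_s$, the GP energy density is

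$$
\sum_{j=\uparrow,\downarrow}\left(|\nabla\psi_j|^2+V_j|\psi_j|^2\right)+|\psi_\uparrow|^2|\psi_\downarrow|^2+\frac{1}{2\delta}\left(|\psi_\uparrow|^2+|\psi_\downarrow|^2-1\right)^2 .
$$

The chemical potentials are absorbed into $V_j$. As $\delta\to0$, the last term becomes a constraint. We solve it by writing $\psi_\uparrow=\cos(\theta/2)e^{i\phi_\uparrow}$ and $\psi_\downarrow=\sin(\theta/2)e^{i\phi_\downarrow}$. With $\Phi=\phi_\downarrow-\phi_\uparrow$, the Lagrangian density is, up to total derivatives and constants,

$$
\mathcal L=\Phi\,\partial_tn-\tfrac14|\nabla\theta|^2-\tfrac14\sin^2\theta-V(1-n)-(1-n)|\nabla\phi_\uparrow|^2-n|\nabla\phi_\downarrow|^2 .\tag{S1}
$$

This is the easy-axis form of incompressible spinor hydrodynamics [10,11]. All sections except the last concern this model.

### Stationary interfaces

An interface is a solution of

$$
\theta''=(\cos\theta-V)\sin\theta\tag{S2}
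$$

with $\theta'>0$, $\theta(-\infty)=0$ and $\theta(\infty)=\pi$. We take $V$ to be smooth and monotonic. It is either $fy$ with $f\ge0$, or it is bounded with $V(-\infty)<1$ and $V(\infty)>-1$. In both cases the tails decay at least exponentially.

A destabilizing gradient must be cut off far from the interface, as in the numerics of Ref. [2]. Otherwise the tails of Eq. (S2) oscillate, reflecting the interpenetration studied in Ref. [16].

We write $b=\sin\theta$, so that $\theta'b=2n'$. By Eq. (S2), $R=\theta'^2-b^2$ satisfies $R'=-4Vn'$, and $R$ vanishes at both infinities. Hence $\int Vn'dy=0$. Because $V$ changes sign only once, $R$ has a fixed sign. Using $\sigma=\frac12\int\theta'\,d\theta$, we find

$$
\theta'\ge b\ \text{ and }\ \sigma\ge1\quad(V\text{ increasing}),\qquad 
\theta'\le b\ \text{ and }\ \sigma\le1\quad(V\text{ decreasing}).\tag{S3}
$$

### Excitations

Consider perturbations proportional to $\cos kx$ with $k>0$, and let $a(y)$ be the amplitude of the perturbation of $\theta$ and $c(y)=b\Phi$. With $\bar\phi=(1-n)\phi_\uparrow+n\phi_\downarrow$, the last two terms of Eq. (S1) give the flow energy density

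$$
|\nabla\bar\phi-\Phi\nabla n|^2+n(1-n)|\nabla\Phi|^2 .
$$

No time derivative of $\bar\phi$ appears in $\mathcal L$, so $\bar\phi$ minimizes this energy. The first term then contributes $k^2\langle\Phi n',G\,\Phi n'\rangle$. Here $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product in $y$, and $G=(k^2-\partial_y^2)^{-1}$ has kernel $e^{-k|y-y'|}/(2k)$.

Up to the common factor from averaging over $x$, the quadratic Lagrangian is $\frac12\langle c,\dot a\rangle-\frac14\langle a,Pa\rangle-\frac14\langle c,Kc\rangle$, where

$$
\begin{aligned}
P&=H_++k^2, & H_+&=-\partial_y^2+\cos2\theta-V\cos\theta,\\
K&=H_-+k^2+k^2\,\theta'G\,\theta', & H_-&=-\partial_y^2+b''/b .
\end{aligned}\tag{S4}
$$

The Bogoliubov equations are $\dot a=Kc$ and $\dot c=-Pa$. Since $\langle c,H_-c\rangle=\int b^2\Phi'^2dy\ge0$, we have $K\ge k^2$. The squared frequencies are therefore the spectrum of the self-adjoint operator $K^{1/2}PK^{1/2}$, and the lowest is

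$$
\omega^2=\inf_a\frac{\langle a,Pa\rangle}{\langle a,K^{-1}a\rangle},\qquad 
\langle a,K^{-1}a\rangle=\sup_c\frac{\langle a,c\rangle^2}{\langle c,Kc\rangle}.\tag{S5}
$$

Following earlier long-wavelength work [5,7], we start from the translation mode $a=\theta'$ and the uniform relative phase $c=b$, which have overlap $\langle\theta',b\rangle=2$. Differentiating Eq. (S2) gives $H_+\theta'=V'b$. For $a=\zeta(y)\theta'$, integration by parts then yields

$$
\langle a,Pa\rangle=\int\left[\theta'^2(\zeta'^2+k^2\zeta^2)+V'\theta'b\,\zeta^2\right]dy .\tag{S6}
$$

Next, let $Y=y_1-y_2$. Then $\int b^2dy=4\int n(1-n)\,dy=2\langle|Y|\rangle$, and $k^2\langle2n',G\,2n'\rangle=2k\langle e^{-k|Y|}\rangle$. Therefore

$$
\langle\theta',P\theta'\rangle=2p,\quad p\equiv f+\sigma k^2,\qquad\qquad \langle b,Kb\rangle=2\mu,\quad \mu\equiv kZ(k).\tag{S7}
$$

Thus $\Omega^2=p\mu$. When $p\ge0$, Eqs. (S5) and (S7) give $\omega^2\le\Omega^2$.

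### Comparison with a classical fluid

Completing squares and integrating by parts, the flow energy of a mode becomes

$$
\int\left[(1-n)(\phi_\uparrow'-k\phi_\uparrow)^2+n(\phi_\downarrow'+k\phi_\downarrow)^2+kn'(\phi_\uparrow^2+\phi_\downarrow^2)\right]dy\ \ge\ \frac k2\int n'\Phi^2dy .
$$

The minimum of the left side at fixed $\Phi$ is $\frac14\langle c,Kc\rangle$. Hence $K\ge k\theta'/b$, and so

$$
\langle a,K^{-1}a\rangle\le\frac1k\int\theta'b\,\zeta^2dy\qquad\text{for }a=\zeta\theta'.\tag{S8}
$$

For $p<0$, setting $\zeta=1$ in Eq. (S5) gives $\Gamma^2\ge k|p|$. Together with $\sigma\le1$ from Eq. (S3), this proves Eq. (3).

For $V=fy$ with $f\ge0$, Eqs. (S3), (S6) and (S8) give

$$
\langle a,Pa\rangle\ge(f+k^2)\int\theta'b\,\zeta^2dy\ge k(f+k^2)\langle a,K^{-1}a\rangle
$$

for every $a$. This is the lower bound in Eq. (7).

### Error bounds

Decompose $a=\eta\theta'+a_\perp$ and $c=\alpha b+c_\perp$, with $\langle b,a_\perp\rangle=\langle\theta',c_\perp\rangle=0$. Then $\langle a,c\rangle=2\eta\alpha+\langle a_\perp,c_\perp\rangle$.

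Let $\gamma_+$ be the infimum of $\langle a_\perp,H_+a_\perp\rangle/\|a_\perp\|^2$, and let $\gamma_-$ be the corresponding quantity for $H_-$ and $c_\perp$. We always have $\gamma_->0$, because $b$ is the isolated, nondegenerate ground state of $H_-$ and $\langle\theta',b\rangle\neq0$. For $V=fy$ with $f>0$, $H_+$ has a discrete spectrum that is positive by Eq. (S6), so $\gamma_+>0$. For $V=0$ we have $\gamma_\pm=1$, and by continuity $\gamma_+>0$ for weak bounded potentials. Wherever $\Delta_P$ appears, we assume the gap condition $k^2+\gamma_+>0$.

The residuals of the two trial functions are

$$
\begin{aligned}
r_P&=P\theta'-pb=(V'-f)\,b+k^2(\theta'-\sigma b),\\
r_K&=Kb-\mu\theta'=k^2b+k\theta'\left[\int n'(y')e^{-k|y-y'|}dy'-Z\right],
\end{aligned}\tag{S9}
$$

and we define

$$
\Delta_P=\frac{\|r_P\|^2}{2(k^2+\gamma_+)},\qquad \Delta_K=\frac{\|r_K\|^2}{2(k^2+\gamma_-)} .\tag{S10}
$$

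The bracket in $r_K$ is at most $k\int n'(y')|y-y'|dy'+k\langle|Y|\rangle$ in magnitude. Hence $\Delta_K=O(k^4)$ as $k\to0$. For a uniform force, $\Delta_P=O(k^4)$ as well.

Set $A^2=\langle a_\perp,Pa_\perp\rangle$ and $C^2=\langle c_\perp,Kc_\perp\rangle$. The cross terms are $\langle\theta',Pa_\perp\rangle=\langle r_P,a_\perp\rangle$ and $\langle b,Kc_\perp\rangle=\langle r_K,c_\perp\rangle$. The Cauchy-Schwarz inequality then gives, for any $0<t\le1$,

$$
\langle a,Pa\rangle\ge2\left(p-\frac{\Delta_P}{t}\right)\eta^2+(1-t)A^2,\qquad
\langle c,Kc\rangle\ge2\left(\mu-\frac{\Delta_K}{t}\right)\alpha^2+(1-t)C^2 .\tag{S11}
$$

With $t=1$, this shows that the energy needed to displace the interface by $\eta$ corresponds to a stiffness between $p-\Delta_P$ and $p$.

*Unstable modes.* Let $p<0$ and $t=1$. If $\mu>\Delta_K$, the second inequality in Eq. (S11) gives $\langle\theta',K^{-1}\theta'\rangle\le2/(\mu-\Delta_K)$. Taking $a=\theta'$ in Eq. (S5) proves the lower bound in Eq. (4), which is trivial if $\mu\le\Delta_K$.

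For the upper bound, taking $c=b$ in Eq. (S5) shows that $\langle a,K^{-1}a\rangle\ge2\eta^2/\mu$ for every $a$. Therefore

$$
-\langle a,Pa\rangle\le2(|p|+\Delta_P)\eta^2\le\mu(|p|+\Delta_P)\langle a,K^{-1}a\rangle ,
$$

which completes the proof of Eq. (4).

Instability occurs exactly when $k<k_{\rm c}$, where $-k_{\rm c}^2$ is the lowest eigenvalue of $H_+$. At $k=k_{\rm c}$ we have $P\ge0$, so $p\ge0$. The zero mode of $P$ is nodeless and thus has $\eta\ne0$, so Eq. (S11) gives $p\le\Delta_P$. Hence

$$
|f|\le\sigma k_{\rm c}^2\le|f|+\Delta_P(k_{\rm c}).\tag{S12}
$$

*Stable modes.* Let $P>0$, and choose $t=1-\Omega/\sqrt{(k^2+\gamma_+)(k^2+\gamma_-)}$. Suppose that $t$, $u_P=1-\Delta_P/(tp)$ and $u_K=1-\Delta_K/(t\mu)$ are all positive. Define

$$
X^2=2p\eta^2+(1-t)A^2,\qquad \tilde X^2=2\mu\alpha^2+(1-t)C^2 .
$$

Equation (S11) gives $\langle a,Pa\rangle\ge u_PX^2$ and $\langle c,Kc\rangle\ge u_K\tilde X^2$. Our choice of $t$ ensures that $|\langle a_\perp,c_\perp\rangle|\le(1-t)AC/\Omega$, so $|\langle a,c\rangle|\le X\tilde X/\Omega$. Equation (S5) then yields

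$$
u_Pu_K\,\Omega^2\le\omega^2\le\Omega^2 .\tag{S13}
$$

For a fixed uniform force $f>0$ and $k\to0$, we have $t\to1$, $u_P=1-O(k^4)$ and $u_K=1-O(k^3)$. This completes the proof of Eq. (7).

### Ripplons without a force

For $V=0$ we have $\theta'=b=\operatorname{sech}y$ and $H_\pm=H_0\equiv-\partial_y^2+1-2b^2$. This operator has a single bound state $\chi=b/\sqrt2$, with eigenvalue 0, and a continuum starting at 1.

To evaluate $Z$, we use Taylor's formula,

$$
e^{-k|Y|}+k|Y|=1+k^2\int_0^\infty e^{-kx}\max(|Y|-x,0)\,dx .
$$

The tanh profile obeys $n(y)[1-n(y+x)]=[n(y+x)-n(y)]/(e^{2x}-1)$, so

$$
\langle\max(|Y|-x,0)\rangle=2\int n(y)[1-n(y+x)]\,dy=\frac{2x}{e^{2x}-1}.
$$

It follows that

$$
Z_0=1+k^2\int_0^\infty e^{-(k+1)x}\frac{x}{\sinh x}\,dx=1+\sum_{j=1}^\infty\frac{2k^2}{(k+2j)^2},\tag{S14}
$$

which is the expression in Eq. (6).

Now write $K=H_0+k^2+B$ with $B=k^2\,bGb\ge0$. The identity $(k^2-\partial_y^2)b^k=k(k+1)b^{k+2}$ shows that $b^{k+1}$ is an eigenfunction of $B$ with eigenvalue $k/(k+1)$. This eigenfunction and the kernel of $B$ are both positive, so $\|B\|=k/(k+1)$.

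Let $\beta=\langle\chi,B\chi\rangle=kZ_0-k^2$ and $D=\|B\|-\beta$. Inserting $1-x^2/6\le x/\sinh x\le1$ into Eq. (S14) gives

$$
0\le D\le\frac{k^3}{3(k+1)^3}.\tag{S15}
$$

Write $c=c_0\chi+c_\perp$ and $r=B\chi-\beta\chi$, so that $\|r\|^2=\langle\chi,B^2\chi\rangle-\beta^2\le\beta D$. We have $\beta c_0=\langle\chi,Bc\rangle-\langle r,c_\perp\rangle$ and $\langle\chi,Bc\rangle^2\le\beta\langle c,Bc\rangle$. The Cauchy-Schwarz inequality therefore gives

$$
\beta^2c_0^2\le(\beta+\|r\|^2)\left(\langle c,Bc\rangle+\|c_\perp\|^2\right).
$$

Since $\langle c,H_0c\rangle\ge\|c_\perp\|^2$, we obtain

$$
\langle c,Kc\rangle\ge(k^2+\beta_*)c_0^2+k^2\|c_\perp\|^2,\qquad\beta_*=\frac{\beta}{1+D}<1 .\tag{S16}
$$

On the other hand, $\langle c,P^{-1}c\rangle\le c_0^2/k^2+\|c_\perp\|^2/(k^2+1)$. Comparing the two bounds gives $K\ge k^2(k^2+\beta_*)P^{-1}$, and hence $\omega^2\ge k^2(k^2+\beta_*)$.

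Finally, $\Omega^2=k^2(k^2+\beta)$. Using $\beta\le k/(k+1)$ and $1+k+k^2\ge\frac34(1+k)^2$, we find

$$
1-\frac{\omega^2}{\Omega^2}\le\frac{\beta-\beta_*}{k^2+\beta}\le\frac{D}{1+k+k^2}\le\frac{4k^3}{9(1+k)^5}\le\frac{48}{3125}<0.016 .\tag{S17}
$$

The last function of $k$ peaks at $k=3/2$. This proves Eq. (6). The mode is bound to the interface, because $\Omega$ lies below the continuum edge $k^2+1$.

### Static and dynamic tension

For $V=fy$, the excess energy relative to a sharp step is $\sigma_{\rm eq}=T+U+W$, with

$$
T=\tfrac14\int\theta'^2dy=\tfrac12\sigma,\qquad U=\tfrac14\int b^2dy,\qquad W=\tfrac12fw^2,\qquad w^2=\int y^2n'dy .
$$

In terms of the inverse profile $y(n)$, it is the minimum of

$$
\int_0^1\left[\frac{1}{4n(1-n)\,\partial_ny}+n(1-n)\,\partial_ny+\frac f2y^2\right]dn .
$$

This functional is strictly convex for $f>0$, an instance of displacement convexity [17]. The minimizer is therefore unique, and the Hellmann-Feynman theorem gives $f\,d\sigma_{\rm eq}/df=W$. Stationarity under dilations of $y$ gives $T=U+2W$. Hence $\sigma=2T=\sigma_{\rm eq}+W$.

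Because $\int yn'dy=0$, we have $\langle Y^2\rangle=2w^2$ and $Z=1+k^2w^2+O(k^3)$. Equation (7) then gives

$$
\sigma_{\rm dyn}=\sigma+fw^2=\sigma_{\rm eq}+3W ,
$$

which proves Eq. (8). The inequality $\sigma_{\rm dyn}<2\sigma_{\rm eq}$ is equivalent to $U>0$. The first-order values follow from $w^2\to\pi^2/12$ as $f\to0$.

The estimates in the main text use $f=0.24$, 0.48 and 0.72, and a tanh profile whose width $\ell$ minimizes $(\ell+\ell^{-1})/2+\pi^2f\ell^2/24$.

### Unstable ripplon modes

*Weak gradients.* Take $V=f_0v(y)$, where $v$ is a fixed odd, bounded, nondecreasing function equal to $y$ for $|y|\le y_0$. The operator $H_0$ is invertible on odd functions, so the implicit function theorem gives a solution of Eq. (S2) for small $f_0$. It is monotonic in the core by continuity, and in the tails because $\theta''$ has a fixed sign there.

The first-order change $\theta_1$ of the profile satisfies $H_0\theta_1=V\operatorname{sech}y$. Using $H_0(y\operatorname{sech}y)=-2(\operatorname{sech}y)'$, we find

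$$
\sigma=1+\tfrac12\int yV\operatorname{sech}^2y\,dy+O(f_0^2).
$$

From here on we drop corrections to the coefficients that are exponentially small in the cutoff $y_0$. Then $f=f_0$ and $\sigma=1+\pi^2f/12+O(f^2)$.

In the unstable band $k^2=O(|f|)$, and $\|\theta'-\sigma b\|=O(f)$. Therefore $\Delta_P=O(f^4)$ and $\Delta_K/\mu=O(|f|^{3/2})$. Equation (S12) gives $k_{\rm c}^2=|f|/\sigma+O(f^4)$.

To leading order, the maximum of $k(|f|-\sigma k^2)Z$ lies at $k^2=|f|/3$, where $Z\simeq1+\pi^2|f|/36$. Equation (4) then gives

$$
\Gamma_{\max}^2=\Gamma_{\rm cl}^2\,\sigma^{-1/2}\left[1+\frac{\pi^2}{36}|f|+O(|f|^{3/2})\right].
$$

These two results are Eq. (5).

*An exactly solvable gradient.* Let $V=V_0\tanh(y/\ell)$, with $-1<V_0<0$ and $\ell=(1+V_0)^{-1/2}$. Equation (S2) is solved by $\cos\theta=-\tanh(y/\ell)$, for which $f=2V_0/(3\ell)$, $\sigma=1/\ell$ and $Z=Z_0(k\ell)$.

In the variable $z=y/\ell$, we have $\ell^2H_+=-\partial_z^2+1-(1+\ell^2)\operatorname{sech}^2z$. Its ground state is $\operatorname{sech}^sz$, with $s(s+1)=1+\ell^2$. The exact threshold is therefore

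$$
k_{\rm c}=\frac{\sqrt{s^2-1}}{\ell},\qquad s=\frac{\sqrt{5+4\ell^2}-1}{2}.
$$

The operator $K$ depends only on the profile, so Eqs. (S16) and (S17) apply after rescaling and give $\langle\theta',K^{-1}\theta'\rangle\le2/(0.984\,\mu)$. In addition, $\|r_P\|^2=8V_0^2/(45\ell)$ and $\gamma_+\ge1+2V_0$. For $V_0>-1/2$ and $p<0$, the growth rate thus obeys the fully explicit bounds

$$
0.984\,|\Omega^2|\ \le\ \Gamma^2\ \le\ |\Omega^2|+\frac{4V_0^2\,kZ_0(k\ell)}{45\,\ell\,(k^2+1+2V_0)} .
$$

### Finite compressibility

We now restore physical units and allow arbitrary interaction strengths. Let $\psi_j(y)$ be a real stationary GP state in potentials $V_j(y)$ that are asymptotically constant. Assume that each density $\rho_j=\psi_j^2$ varies monotonically between 0 and a bulk value $\rho_j^\infty$. This assumption excludes destabilizing gradients that extend far into the bulk. Define

$$
\bar\rho=\tfrac12\sum_j\rho_j^\infty,\qquad \mathcal F\bar\rho=-\sum_j\int V_j'\rho_j'\,dy,\qquad\sigma=\frac{\hbar^2}{m}\sum_j\int\psi_j'^2dy .
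$$

The real and imaginary parts of a perturbation obey $\hbar\dot u=L_-v$ and $\hbar\dot v=-L_+u$, where $L_\pm$ are the usual Bogoliubov operators at wave vector $k$. As in Eq. (S5), $(\hbar\omega)^2=\inf_u\langle u,L_+u\rangle/\langle u,L_-^{-1}u\rangle$.

Choose $u_j=\psi_j'$. Differentiating the stationary GP equations gives $\langle u,L_+u\rangle=(\mathcal F\bar\rho+\sigma k^2)/2$. The operator $L_-$ is diagonal in $j$, and for $v_j=\psi_j\phi_j$, completing the square as before gives

$$
\langle v_j,L_-v_j\rangle=\frac{\hbar^2}{2m}\int\rho_j(\phi_j'^2+k^2\phi_j^2)\,dy\ge\frac{\hbar^2k}{2m}\int|\rho_j'|\phi_j^2\,dy .
$$

The Cauchy-Schwarz inequality gives $\langle u_j,v_j\rangle^2\le\frac14\rho_j^\infty\int|\rho_j'|\phi_j^2dy$. Hence $\langle u,L_-^{-1}u\rangle\le m\bar\rho/(\hbar^2k)$. Whenever the right side of Eq. (1) is negative, the interface is therefore unstable, with

$$
\Gamma^2\ge\frac{1}{2m}\left(|\mathcal F|k-\frac{\sigma}{\bar\rho}k^3\right).
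$$
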